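\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Self-trapping Transition]{The Self-trapping Transition of \\ Self-repelling Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a random walk which leaves one unit of debris at each step and prefers to move to vertices carrying little debris. A fraction $\eps$ of each unit falls on the surrounding vertices. Grassberger found numerically that on large tori this walk becomes self-trapping when $\eps$ exceeds $1/2$ for the square lattice, or $2/3$ for the triangular lattice. We prove these values for every finite strength of repulsion, and we find the exact threshold on every finite connected regular graph. Up to and including the threshold, the variance of the debris heights has uniformly bounded exponential moments. Above it, the variance almost surely grows faster than linearly in time, and quadratically for all but finitely many $\eps$.
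\end{abstract}

\maketitle

\section{Introduction}

The ``true self-avoiding walk'' (TSAW) was introduced by Amit, Parisi and Peliti~\cite{APP}. At each step the walker leaves one unit of debris at its position. It then moves to a neighbor $y$ with probability proportional to $e^{-\beta h(y)}$, where $h(y)$ is the height of the debris at $y$. So the walk moves in a landscape which it builds itself, and it tends to fill the valleys of that landscape.

Most rigorous results concern variants of this rule. For example, T\'oth~\cite{Toth} proved limit theorems on $\Z$ when the debris is left on edges, and Kosygina and Peterson~\cite{KP} showed that this walk rescales to the true self-repelling motion of T\'oth and Werner~\cite{TW}. Repulsion by vertices in continuous time was studied by T\'oth and Vet\H{o}~\cite{TV} on $\Z$, and by Horv\'ath, T\'oth and Vet\H{o}~\cite{HTV} in dimensions three and higher. Erschler, T\'oth and Werner~\cite{ETW1,ETW2} showed that a walk on $\Z$ which also feels the next-to-nearest edges can get stuck.

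On a finite graph, a basic question is how flat the landscape remains. Doshi, Hu and Eun~\cite{DHE} proved a central limit theorem for walks with polynomial repulsion. For exponential repulsion, Ding and Anantharam~\cite{DA} bounded the fluctuations of the visit counts at time $n$ by $O(\sqrt{\log n})$ when the debris is left on oriented edges, and McNulty and Raban~\cite{MR} treated repulsion by vertices when there is no graph constraint. In the last two models, the counts which the walker compares are changed only by the outcomes of that same comparison. This is not so for the original TSAW. For it, Freund and Grassberger~\cite{FG} observed in simulations that the variance of the heights on a two-dimensional torus stays bounded in time.

In 2017, Grassberger~\cite{G} modified the TSAW by letting a fraction $\eps$ of the debris fall on the vertices around the walker. His simulations on tori show a sharp transition. For small $\eps$ the variance of the heights stays bounded. For large $\eps$ it eventually grows without bound, and the walker spends longer and longer periods behind walls of its own debris. He found the critical value $1/2$ on the square lattice, $2/3$ on the triangular lattice, and $2/3$ on the square lattice with debris spread over eight sites, in each case independently of $\beta$. As far as we know, neither phase has been established rigorously, even for $\eps=0$. In this paper we prove the existence of the transition, with these three critical values, for every $\beta\in(0,\infty)$. For $\beta=\infty$ we obtain a partial result.

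The proof uses a Lyapunov function built from a quadratic energy of the landscape. Energies of this kind appear in the stationary measures of \cite{ETW1,HTV,TTV}, and the importance of positive definiteness of the interaction is known from \cite{BR,ETW1,TTV}. We use no stationary measure. Instead we add to the energy a term depending on the height around the walker, and the increments of the sum are then controlled by the local slope. The rest of the argument combines this identity with drift estimates in the manner of Foster~\cite{Foster} and Hajek~\cite{Hajek}, and with a fluid limit of the type used for queueing networks~\cite{Dai}.

\section{The model and statement of results}\label{model}

Let $G=(V,E)$ be a finite connected simple $d$-regular graph with $N$ vertices, where $d\ge2$. We write $x\sim y$ for adjacent vertices, and call $\{y:y\sim x\}$ the \emph{neighborhood} of $x$. Let $P$ be the transition matrix of simple random walk on $G$. Let $Q$ be a symmetric stochastic matrix on $V$ which commutes with $P$. The main example is $Q=P$. For $\eps\in[0,1]$, set
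\[
K=(1-\eps)I+\eps Q .
\]
Given a nearest-neighbor path $(X_n)_{n\ge0}$, define its \emph{local time} and its \emph{landscape} by
\[
\ell_n(x)=\#\{0\le k\le n:X_k=x\},\qquad h_n=K\ell_n .
\]
Thus a visit to $x$ leaves the amount $1-\eps$ at $x$, and spreads the amount $\eps$ according to $Q(x,\cdot)$. Fix $X_0$ and $\beta\in(0,\infty)$, and let $(\F_n)$ be the natural filtration. The law of the walk is given by
\begin{equation}\label{rule}
\PP(X_{n+1}=y\mid\F_n)=\frac{1_{y\sim X_n}\,e^{-\beta h_n(y)}}{\sum_{z\sim X_n}e^{-\beta h_n(z)}} .
\end{equation}
The case $\eps=0$ is the TSAW of \cite{APP}. As in \cite{G}, we measure the roughness of the landscape by the \emph{height variance}
\[
\sigma(n)=\frac1N\sum_{x\in V}\Big(h_n(x)-\frac{n+1}{N}\Big)^2 .
\]
Note that $\sigma(n)\le(n+1)^2/N$ for every path, and that $\EE\sigma(n)=O(n)$ for simple random walk.

\begin{notation}\label{notation}
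\begin{enumerate}
\item Let $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ be the Euclidean inner product and norm on $\R^V$. Let $\delta_x$ be the indicator of $x$, and $\one$ the constant function $1$.
\item If $G$ is bipartite, let $\chi$ be $1$ on one class and $-1$ on the other.
\item Let $H$ be the orthogonal complement of $\{\one,\chi\}$ if $G$ is bipartite, and of $\{\one\}$ otherwise. Equivalently, $H$ is spanned by the eigenvectors of $P$ with eigenvalues in $(-1,1)$. Let $\Pi$ be the orthogonal projection onto $H$. It commutes with $P$, $Q$ and $K$.
\item Let $q$ be the smallest eigenvalue of $Q$ on $H$, and set
\[
\eps_c=\frac1{1-q}\in[1/2,\infty].
\]
So $K$ is positive definite on $H$ if and only if $\eps<\eps_c$, and positive semidefinite on $H$ if and only if $\eps\le\eps_c$.
\end{enumerate}
\end{notation}

Our main result is the following.

\begin{theorem}\label{main}
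There is a finite set $\mathcal E\subset[0,1]$, depending only on $G$ and $Q$, such that the following holds for every $\beta\in(0,\infty)$.
\begin{enumerate}[(a)]
\item If $\eps\le\eps_c$, then $\sup_n\EE e^{c\sigma(n)}<\infty$ for some $c>0$, and $\sigma(n)=O(\log n)$ almost surely. If $\eps<\eps_c$, then moreover $n^{-1}\sum_{k<n}\sigma(k)$ converges almost surely to a finite constant.
\item If $\eps>\eps_c$, then $\sigma(n)/n\to\infty$ almost surely.
\item If $\eps>\eps_c$ and $\eps\notin\mathcal E$, then there is a constant $c>0$ such that almost surely $\liminf_{n}\sigma(n)/n^2\ge c$.
\end{enumerate}
\end{theorem}

On tori this gives the values found in \cite{G}.

\begin{corollary}\label{tori}
Consider one of the following models on the $L\times L$ torus, $L\ge3$, with periodic or helical boundary conditions:
\begin{enumerate}[(i)]
\item the square lattice with $Q=P$, and $\eps_*=1/2$;
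\item the triangular lattice with $Q=P$, and $\eps_*=2/3$;
\item the square lattice with $Q(x,\cdot)$ uniform on the eight sites around $x$, and $\eps_*=2/3$.
\end{enumerate}
If $\eps\le\eps_*$, then $\sup_n\EE\sigma(n)<\infty$ for all $L$ and all $\beta\in(0,\infty)$. If $\eps>\eps_*$, then there is $L_0(\eps)$ such that $\sigma(n)/n\to\infty$ almost surely for all $L\ge L_0(\eps)$ and all $\beta\in(0,\infty)$.
\end{corollary}

The next theorem describes the transition as seen by the walker. Define the \emph{local slope} and its running sum by
\[
D_n=Ph_n(X_n)-\min_{z\sim X_n}h_n(z)\ge0,\qquad S_n=\sum_{k<n}D_k ,
\]
and put $b=(1+\log d)/\beta$. Note that $b$ does not depend on the size of the graph.

\begin{theorem}\label{trapping}
Let $\beta\in(0,\infty)$.
\begin{enumerate}[(a)]
\item If $\eps\le\eps_c$, then $\limsup_n S_n/n\le1+b$ almost surely.
\item If $\eps>\eps_c$, then $S_n/n\to\infty$ almost surely. Moreover, there is $a>0$ such that, with $t_n=\lfloor a\sqrt{\sigma(n)}\rfloor$, the following holds almost surely for all large $n$. Some oriented edge is not used in the $t_n$ steps following time $n$. If $G$ is bipartite, then during one of the time intervals $[n,n+t_n)$ and $[n+t_n,n+2t_n)$ the walk misses some vertex.
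\end{enumerate}
\end{theorem}

In the setting of Theorem \ref{main}(c), the length $t_n$ is of order $n$.

Finally we consider $\beta=\infty$. Call a path \emph{greedy after time $n_0$} if for every $n\ge n_0$ the vertex $X_{n+1}$ minimizes $h_n$ over the neighborhood of $X_n$. Ties may be broken in any way.

\begin{theorem}\label{greedy}
\begin{enumerate}[(a)]
\item If $\eps<\eps_c$, then $\sup_n\sigma(n)<\infty$ for every path which is greedy after some time.
\item If $\eps>\eps_c$ and $\eps\notin\mathcal E$, then there is a finite path all of whose greedy continuations satisfy $\liminf_n\sigma(n)/n^2>0$.
\end{enumerate}
\end{theorem}

Part (b) does not cover the walk which is greedy from time $0$; see Problem \ref{flat}.

The paper proceeds as follows. Section \ref{reduced} removes the part of the landscape which the walker cannot feel, and collects some simple facts. Section \ref{lyapunov} introduces the Lyapunov function and estimates its drift. Theorem \ref{main} is proved in Section \ref{proofmain}, and the other results in Section \ref{proofothers}. Section \ref{problems} lists some questions which remain open.

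\section{The reduced landscape}\label{reduced}

For any $g\in\R^V$, the function $g-\Pi g$ is constant on every neighborhood. Hence neither (\ref{rule}) nor $D_n$ changes if $h_n$ is replaced by the \emph{reduced landscape}
\[
f_n=\Pi h_n=K\Pi\ell_n\in H .
\]
Since $K$ and $\Pi$ have operator norm at most $1$,
\begin{equation}\label{lipschitz}
\Vert f_{n+1}-f_n\Vert\le1,\qquad \Vert f_n\Vert\le n+1 .
\end{equation}
If $G$ is bipartite, the path alternates between the two classes, so $|\langle\chi,\ell_n\rangle|\le1$. In all cases, therefore,
\begin{equation}\label{compare}
\frac{\Vert f_n\Vert^2}{N}\le\sigma(n)\le\frac{\Vert f_n\Vert^2}{N}+\frac1{N^2}.
\end{equation}

\subsection{Slope and excess}

For $f\in\R^V$ and $x\in V$, set
\[
D(f,x)=Pf(x)-\min_{z\sim x}f(z),
\]
so that $D_n=D(f_n,X_n)$. Clearly $|D(f,x)-D(g,x)|\le2\Vert f-g\Vert$. For $y\sim x$ we have $f(y)-\min_{z\sim x}f(z)\le dD(f,x)$, and hence
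\begin{equation}\label{elliptic}
\PP(X_{n+1}=y\mid\F_n)\ge d^{-1}e^{-\beta dD_n},\qquad y\sim X_n .
\end{equation}

\begin{lemma}\label{norm}
There is $c_0>0$ such that $\max_{x}D(f,x)\ge c_0\Vert f\Vert$ for all $f\in H$.
\end{lemma}

\begin{proof}
Suppose $f\in H$ and $D(f,x)=0$ for all $x$. Then $Pf(x)=f(z)$ whenever $x\sim z$, so $P^2f=f$. The eigenvalues of $P$ on $H$ lie in $(-1,1)$, so $f=0$. The lemma follows from positive homogeneity and compactness of the unit sphere of $H$.
\end{proof}

Define the \emph{excess} of the step taken at time $n$ by
\[
e_n=f_n(X_{n+1})-\min_{z\sim X_n}f_n(z)\ge0 .
\]
It is $\F_{n+1}$-measurable, and it vanishes for a greedy step.

\begin{lemma}\label{excess}
We have $\EE[e^{\beta e_n}\mid\F_n]\le d$ and $\EE[e_n\mid\F_n]\le b$. Almost surely, all but finitely many pairs of integers $(n,t)$ with $t\ge1$ and $0\le n\le t^2$ satisfy
\[
\sum_{k=n}^{n+t-1}e_k\le bt .
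\]
\end{lemma}

\begin{proof}
By (\ref{rule}), a neighbor whose height exceeds the minimum by $s$ is chosen with probability at most $e^{-\beta s}$. This gives the first bound, and Jensen's inequality gives the second. By Markov's inequality, the sum in the statement exceeds $bt$ with probability at most $d^te^{-\beta bt}=e^{-t}$. Since $\sum_t(t^2+1)e^{-t}<\infty$, the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{The energy}

The matrix $(I-P)K\Pi$ is symmetric. We call its quadratic form
\[
\Phi(\ell)=\langle\ell,(I-P)K\Pi\ell\rangle
\]
the \emph{energy}. Let $(\varphi_i)$ be an orthonormal basis of $H$ with $P\varphi_i=p_i\varphi_i$ and $K\varphi_i=k_i\varphi_i$. Then $|p_i|<1$, $|k_i|\le1$, and
\begin{equation}\label{spectral}
\Phi(\ell)=\sum_i(1-p_i)k_i\langle\ell,\varphi_i\rangle^2,\qquad
\Vert K\Pi\ell\Vert^2=\sum_ik_i^2\langle\ell,\varphi_i\rangle^2 .
\end{equation}
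Indices with $k_i=0$ contribute to neither sum. So there are constants $C_0,\gamma>0$, with $C_0$ depending on $\eps$, such that
\begin{align}
|\Phi(\ell_n)|&\le C_0\Vert f_n\Vert^2, \label{upper}\\
\Phi(\ell_n)&\ge\gamma\Vert f_n\Vert^2\qquad\text{if }\eps\le\eps_c . \label{lower}
\end{align}

The local time of a path is not an arbitrary vector. The next lemma provides the paths we will need. For a closed path $x_0,x_1,\ldots,x_T=x_0$, its \emph{visit vector} is $\sum_{k=1}^T\delta_{x_k}$.

\begin{lemma}\label{paths}
\begin{enumerate}[(a)]
\item Every finite path can be extended to a closed path whose visit vector is constant.
\item If $\eps>\eps_c$, there is a closed path through all vertices whose visit vector $v$ satisfies $\Phi(v)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the path uses the oriented edge $(x,y)$ exactly $a(x,y)$ times, and take an integer $M>\max a$. Consider the directed multigraph with $M-a(x,y)$ copies of each oriented edge $(x,y)$. It is strongly connected, and it satisfies the degree condition for an Eulerian trail from the end of the path to its start. Appending this trail, we get a closed path with visit vector $Md\one$.

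(b) By (\ref{spectral}), there is $\varphi\in H$ with $\Phi(\varphi)<0$. A function $g$ orthogonal to all the vectors $\delta_x+\delta_y$, $xy\in E$, satisfies $Pg=-g$, so it is orthogonal to $H$. Hence we can write $\varphi=\sum_{xy\in E}c_{xy}(\delta_x+\delta_y)$. Take $c>\max|c_{xy}|$. For large $t$, the integers $n_{xy}=\lfloor t(c+c_{xy})\rfloor$ are positive. The directed multigraph with $n_{xy}$ copies of each orientation of $xy$ has an Eulerian circuit, and the visit vector of this circuit is
\[
v=\sum_{xy\in E}n_{xy}(\delta_x+\delta_y)=t\varphi+tcd\one+O(1).
\]
Thus $\Phi(v)=t^2\Phi(\varphi)+O(t)$, which is negative for large $t$.
\end{proof}

\section{The Lyapunov function}\label{lyapunov}

Everything in this section holds for all $\eps\in[0,1]$. We will show that a single function tends to decrease whenever the landscape is rough. The two phases differ in whether this function is bounded from below.

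\subsection{A pathwise inequality}

Define
\[
W_n=\Phi(\ell_n)+2Pf_n(X_n),
\]
and put $w(r)=C_0r^2+2r$. By (\ref{upper}) and (\ref{lower}),
\begin{align}
|W_n|&\le w(\Vert f_n\Vert), \label{Wupper}\\
W_n&\ge\frac\gamma2\Vert f_n\Vert^2-\frac2\gamma\qquad\text{if }\eps\le\eps_c . \label{Wlower}
\end{align}

\begin{lemma}\label{identity}
For every nearest-neighbor path and every $n$,
\[
W_{n+1}-W_n\le2+2e_n-2D_n .
\]
\end{lemma}

\begin{proof}
Write $y=X_{n+1}$, so that $\ell_{n+1}=\ell_n+\delta_y$ and $f_{n+1}=f_n+K\Pi\delta_y$. Then
\begin{align*}
\Phi(\ell_{n+1})-\Phi(\ell_n)&=2f_n(y)-2Pf_n(y)+\langle\delta_y,(I-P)K\Pi\delta_y\rangle,\\
2Pf_{n+1}(y)&=2Pf_n(y)+2\langle\delta_y,PK\Pi\delta_y\rangle .
\end{align*}
When we add these, the terms $Pf_n(y)$ cancel. Hence
\[
W_{n+1}-W_n=2\big(f_n(y)-Pf_n(X_n)\big)+\langle\delta_y,(I+P)K\Pi\delta_y\rangle .
\]
The first term equals $2e_n-2D_n$, and the second is at most $2$.
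\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{drift}
There are an integer $m\ge1$ and constants $R,\lambda,B>0$ and $\rho\in(0,1)$ such that for all $n$,
\begin{align}
\EE\big[e^{\lambda(W_{n+m}-W_n)}\mid\F_n\big]&\le\rho\qquad\text{on }\{\Vert f_n\Vert\ge R\}, \label{drift1}\\
\EE\big[e^{\lambda(W_{n+j}-W_n)}\mid\F_n\big]&\le B\qquad\text{for }0\le j\le m . \label{drift2}
\end{align}
\end{lemma}

The difficulty is that a rough landscape may be flat near the walker. We first show that the walker nevertheless meets large slopes within a bounded time. The reason is that a walker which meets only moderate slopes spreads over the whole graph.

\begin{lemma}\label{explore}
For every $M>0$ there are $m\ge1$ and $R>0$ such that for all $n$,
\[
\PP\big(S_{n+m}-S_n>Mm\mid\F_n\big)\ge\frac12\qquad\text{on }\{\Vert f_n\Vert\ge R\}.
\]
\end{lemma}

\begin{proof}
The function $g(u)=(u/d)e^{-\beta dM/u}$ is increasing on $(0,1]$, and $0<g(u)<u$. Set
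\[
s_0=1/N,\qquad s_{j+1}=g(s_j)/2,\qquad s=s_N .
\]
Take an integer $m\ge8Nd/s^2$ and put $R=(M+3)m/c_0$. We condition on $\F_n$ and assume $\Vert f_n\Vert\ge R$. All sums over $k$ below run over $n\le k<n+m$.

Let $u(x)=m^{-1}\sum_k1_{X_k=x}$. For an oriented edge $(x,y)$, let
\[
Z(x,y)=\sum_k1_{X_k=x}\big(1_{X_{k+1}=y}-\PP(X_{k+1}=y\mid\F_k)\big).
\]
This is a sum of $m$ martingale differences bounded by $1$. There are $Nd$ oriented edges. By Chebyshev's inequality, the event
\[
A=\{|Z(x,y)|\le sm/2\text{ for all oriented edges }(x,y)\}
\]
has conditional probability at least $1-4Nd/(s^2m)\ge1/2$. We will show by contradiction that $\sum_kD_k>Mm$ on $A$.

Suppose that $A$ holds and $\sum_kD_k\le Mm$. If $u(x)>0$, the average of $D_k$ over the visits to $x$ is at most $M/u(x)$. By (\ref{elliptic}) and Jensen's inequality, for every $y\sim x$,
\[
\frac1m\sum_k1_{X_k=x}\,\PP(X_{k+1}=y\mid\F_k)\ge g(u(x)).
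\]
The number of steps from $x$ to $y$ is at most $mu(y)+1$. Therefore
\[
u(y)\ge g(u(x))-\frac s2-\frac1m\ge g(u(x))-s .
\]
So for $j<N$, the bound $u(x)\ge s_j$ implies $u(y)\ge s_{j+1}$. Some vertex has $u(x)\ge s_0$, and $G$ is connected. Hence $u$ is positive everywhere.

By Lemma \ref{norm}, there is a vertex $x$ with $D(f_n,x)\ge c_0R$. It is visited at some time $k\in[n,n+m)$. By (\ref{lipschitz}), $D_k\ge c_0R-2m>Mm$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
Take $m$ and $R$ from Lemma \ref{explore} with $M=3+2b$. By Lemma \ref{identity},
\[
W_{n+m}-W_n\le Y:=2m+2\sum_{k=n}^{n+m-1}e_k-2Mm\,1_{S_{n+m}-S_n>Mm}.
\]
On $\{\Vert f_n\Vert\ge R\}$, Lemmas \ref{excess} and \ref{explore} give
\[
\EE[Y\mid\F_n]\le(2+2b-M)m=-m,\qquad
\EE\big[e^{\beta|Y|/2}\mid\F_n\big]\le e^{\beta(1+M)m}d^m .
\]
Since $e^y\le1+y+y^2e^{|y|}$, there is a constant $C$ such that, on the same event,
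\[
\EE[e^{\lambda Y}\mid\F_n]\le1-\lambda m+C\lambda^2,\qquad 0<\lambda\le\beta/4 .
\]
Taking $\lambda$ small gives (\ref{drift1}). Lemmas \ref{excess} and \ref{identity} give (\ref{drift2}) with $B=(e^{2\lambda}d)^m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Throughout this section, $m,R,\lambda,B,\rho$ are the constants of Lemma \ref{drift}.

\subsection{The stable phase}

Let $\eps\le\eps_c$. We use (\ref{drift1}) when $\Vert f_n\Vert\ge R$, and (\ref{drift2}) and (\ref{Wupper}) otherwise. This gives
\[
\EE e^{\lambda W_{n+m}}\le\rho\,\EE e^{\lambda W_n}+Be^{\lambda w(R)} .
\]
The variables $W_0,\ldots,W_{m-1}$ are bounded, so $\sup_n\EE e^{\lambda W_n}<\infty$. By (\ref{Wlower}) and (\ref{compare}), we get $\sup_n\EE e^{c\sigma(n)}<\infty$ with $c=\lambda\gamma N/2$. Markov's inequality and the Borel--Cantelli lemma then give $\sigma(n)=O(\log n)$ almost surely.

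Now let $\eps<\eps_c$, and set $\bar\ell_n=\ell_n-(n+1)N^{-1}\one$. Since $K\one=\one$, the pair $(X_n,\bar\ell_n)$ is a time-homogeneous Markov chain in $V\times N^{-1}\Z^V$, and $\sigma(n)=\Vert K\bar\ell_n\Vert^2/N$. Every finite path from $X_0$ has positive probability. So by Lemma \ref{paths}(a), the chain is irreducible on the set of states which it can reach.

Since $K$ is invertible on $H$, there is a constant $C$ with
\[
\Vert\bar\ell_n\Vert^2\le\Vert\Pi\ell_n\Vert^2+1/N\le C\Vert f_n\Vert^2+1/N .
\]
Hence some finite set of states has probability at least $1/2$ at all times, and the chain is positive recurrent. The Ces\`aro averages of its laws converge to its stationary law. By Fatou's lemma, the height variance is integrable under that law. The ergodic theorem for Markov chains completes the proof of part (a). \qed

\subsection{Escape from bounded landscapes}\label{escape}

We first show that above the threshold the landscape cannot return to a bounded set infinitely often.

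\begin{lemma}\label{transient}
If $\eps>\eps_c$, then $\Vert f_n\Vert\to\infty$ almost surely.
\end{lemma}

\begin{proof}
Fix $r\ge R$, and let $A$ be the event that $\Vert f_n\Vert\le r$ for only finitely many $n$. It suffices to show that $\PP(A)=1$. Put $J=w(r+m)+\lambda^{-1}\log2$. We claim that
\begin{equation}\label{noreturn}
\PP(A\mid\F_n)\ge1/2\qquad\text{on }\{W_n\le-J\}.
\end{equation}
Let $\tau$ be the first $i\ge0$ with $\Vert f_{n+im}\Vert\le r+m$. By (\ref{drift1}), the process $\exp(\lambda W_{n+(i\wedge\tau)m})$, $i\ge0$, is a nonnegative supermartingale. By (\ref{Wupper}), $W_{n+\tau m}\ge-w(r+m)$ when $\tau<\infty$. So on $\{W_n\le-J\}$,
\[
\PP(\tau<\infty\mid\F_n)\le e^{\lambda(W_n+w(r+m))}\le1/2 .
\]
If $\tau=\infty$, then $\Vert f_k\Vert>r$ for all $k\ge n$ by (\ref{lipschitz}). This proves (\ref{noreturn}).

Next suppose $\Vert f_n\Vert\le r$. Take the closed path of Lemma \ref{paths}(b), with length $T$ and visit vector $v$. It passes through every vertex, so we may start it at $X_n$. If the walk follows it $j$ times, then $\ell_{n+jT}=\ell_n+jv$, and
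\begin{align}
W_{n+jT}&\le\Phi(\ell_n)+2j\langle(I-P)f_n,v\rangle+j^2\Phi(v)+2(r+j\Vert v\Vert)\nonumber\\
&\le w(r)+(4r+2)j\Vert v\Vert+j^2\Phi(v). \label{loop}
\end{align}
Since $\Phi(v)<0$, we can fix $j$ so that the last expression is at most $-J$. During these $jT$ steps we have $D_k\le2(r+jT)$. By (\ref{elliptic}), the walk takes these steps with conditional probability at least some $p>0$, which depends neither on $n$ nor on the past.

Together with (\ref{noreturn}), this gives $\PP(A\mid\F_n)\ge p/2$ on $\{\Vert f_n\Vert\le r\}$. On the complement of $A$, this bound holds for infinitely many $n$. But $\PP(A\mid\F_n)\to1_A$ almost surely, by L\'evy's zero-one law. Hence $\PP(A)=1$.
\end{proof}

We now prove part (b). Let $M>0$, and let $m'$ be the integer given by Lemma \ref{explore} for this $M$. By Lemma \ref{transient}, almost surely
\[
\PP\big(S_{(i+1)m'}-S_{im'}>Mm'\mid\F_{im'}\big)\ge1/2\qquad\text{for all large }i .
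\]
By the strong law for bounded martingale differences, these events occur for a set of indices $i$ of lower density at least $1/2$. Hence $\liminf S_n/n\ge M/2$. Since $M$ is arbitrary,
\begin{equation}\label{slopes}
S_n/n\to\infty\qquad\text{almost surely}.
\end{equation}
For any $\eps$, Lemmas \ref{excess} and \ref{identity} show that almost surely, for all large $n$,
\begin{equation}\label{summed}
W_n\le W_0+2(1+b)n-2S_n .
\end{equation}
By (\ref{slopes}), the right hand side is eventually at most $-S_n$. Put $C_1=C_0+2$, so that $w(r)\le C_1r^2$ for $r\ge1$. Then (\ref{Wupper}) gives, almost surely,
\begin{equation}\label{SvsF}
S_n\le C_1\Vert f_n\Vert^2\qquad\text{for all large }n .
\end{equation}
Part (b) follows from (\ref{compare}), (\ref{slopes}) and (\ref{SvsF}). \qed

\subsection{The growth rate}

For part (c), we need to know that in a landscape of size $r$ the walker meets slopes of order $r$. The possible obstruction is a way of walking inside a proper subset of $V$ which keeps level the neighborhood of each vertex of that subset.

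\begin{definition}\label{exceptional}
A value $\eps\in[0,1]$ is \emph{exceptional} if there are a proper subset $U\subset V$ and a nonzero vector
\[
\nu\in\operatorname{span}\{\delta_x+\delta_y:\ x,y\in U,\ x\sim y\}
\]
such that $K\nu$ is constant on the neighborhood of each $x\in U$. We denote the set of exceptional values by $\mathcal E$.
\end{definition}

\begin{lemma}\label{finite}
The set $\mathcal E$ is finite, and contains no $\eps<\eps_c$.
\end{lemma}

\begin{proof}
Let $U$ and $\nu$ be as in Definition \ref{exceptional}, and put $g=K\nu$. For adjacent $x,y\in U$ we have $Pg(x)=g(y)$ and $Pg(y)=g(x)$. So $\langle\delta_x+\delta_y,(I-P)g\rangle=0$, and by linearity $\langle\nu,(I-P)K\nu\rangle=0$. If $G$ is bipartite, $\nu$ is orthogonal to $\chi$. So in all cases $\nu-\Pi\nu$ is constant, and we get $\Phi(\nu)=0$. If $\eps<\eps_c$, then (\ref{spectral}) forces $\Pi\nu=0$, so $\nu$ is constant. As $\nu$ vanishes outside $U$, it is zero, a contradiction.

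In particular $0\notin\mathcal E$. For a fixed $U$, the conditions on $\nu$ form a homogeneous linear system on a space which does not depend on $\eps$, with coefficients affine in $\eps$. This system has full column rank at $\eps=0$. So, unless the space is trivial, one of its maximal minors is a nonzero polynomial in $\eps$. Hence there is a nonzero solution for only finitely many $\eps$. Since there are finitely many sets $U$, the lemma follows.
\end{proof}

\begin{lemma}\label{fluid}
Let $\eps\notin\mathcal E$. There are $c_1>0$ and $R_1\ge1$ such that for every nearest-neighbor path and every $n$ with $r=\Vert f_n\Vert\ge R_1$,
\[
S_{n+\lceil r\rceil}-S_n\ge c_1r^2 .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of paths and times $n$ along which $t=\lceil\Vert f_n\Vert\rceil\to\infty$ and $(S_{n+t}-S_n)/t^2\to0$. For an oriented edge $(x,y)$, take the number of its traversals in the first $st$ steps after time $n$, divide it by $t$, and interpolate linearly. This gives a nondecreasing $1$-Lipschitz function of $s\in[0,1]$. After passing to a subsequence, these functions converge uniformly to limits $T_{xy}$, and $f_n/t$ converges to a unit vector $F_0\in H$.

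The numbers of entries to and exits from a vertex differ by at most one. So we can define
\[
\Lambda_x(s)=\sum_{y\sim x}T_{xy}(s)=\sum_{y\sim x}T_{yx}(s),
\]
and $\sum_x\Lambda_x(s)=s$. The rescaled landscapes $f_{n+\lfloor st\rfloor}/t$ converge uniformly to
\[
F(s)=F_0+\Pi K\Lambda(s)\in H .
\]
The function $D(\cdot,x)$ is continuous and positively homogeneous, and the rescaled measures of the times spent at $x$ converge weakly to $d\Lambda_x$. Therefore
\begin{equation}\label{nodissipation}
\sum_{x\in V}\int_0^1D(F(s),x)\,\Lambda_x'(s)\,ds=\lim\frac{S_{n+t}-S_n}{t^2}=0 .
\end{equation}

Recall that the derivative of a Lipschitz function vanishes almost everywhere on its zero set. By this fact and (\ref{nodissipation}), almost every $s$ has the following properties:
\begin{enumerate}[(1)]
\item all the $T_{xy}$ are differentiable at $s$;
\item $D(F(s),x)=0$ whenever $\Lambda_x'(s)>0$;
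\item if two coordinates of $F(s)$ are equal, so are the same two coordinates of $F'(s)$.
\end{enumerate}
Fix such an $s$. Put $\nu=\Lambda'(s)$ and $U=\{x:\nu(x)>0\}$. The coordinates of $\nu$ sum to $1$, and
\[
\nu=\frac12\sum_{(x,y)}T_{xy}'(s)(\delta_x+\delta_y),
\]
where only oriented edges with both ends in $U$ contribute. Let $x\in U$. By (2), $F(s)$ is constant on the neighborhood of $x$. By (3), so is $F'(s)=\Pi K\nu$, and hence so is $K\nu$. Since $\eps\notin\mathcal E$, we must have $U=V$. Then (2) and Lemma \ref{norm} give $F(s)=0$.

Thus $F$ vanishes almost everywhere. By continuity $F_0=0$, which contradicts $\Vert F_0\Vert=1$.
\end{proof}

We will use the following elementary iteration twice.

\begin{lemma}\label{iteration}
Suppose that $n_{i+1}=n_i+\lceil r_i\rceil$, where $r_i=\Vert f_{n_i}\Vert\ge1$, and that the numbers $A_i$ satisfy
\[
0\le A_i\le C_1r_i^2,\qquad A_{i+1}\ge A_i+c_1r_i^2 .
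\]
Then $\liminf_i A_i/n_{i+1}^2\ge\theta^2/16$, where $\theta=\sqrt{C_1+c_1}-\sqrt{C_1}$.
\end{lemma}

\begin{proof}
The function $A\mapsto\sqrt{A+c_1r_i^2}-\sqrt A$ is decreasing. Hence
\[
\sqrt{A_{i+1}}-\sqrt{A_i}\ge\theta r_i\ge\theta(n_{i+1}-n_i)/2 ,
\]
and so $\sqrt{A_i}\ge\theta(n_i-n_0)/2$. Finally, $n_{i+1}\le2n_i+1$ by (\ref{lipschitz}).
\end{proof}

Now let $\eps>\eps_c$ and $\eps\notin\mathcal E$. Almost surely there is a time $n_0$ from which on $\Vert f_n\Vert\ge R_1$ and (\ref{SvsF}) holds. By Lemma \ref{fluid}, we can apply Lemma \ref{iteration} with $A_i=S_{n_i}$. For $n_i\le n\le n_{i+1}$ we have $S_n/n^2\ge A_i/n_{i+1}^2$. By (\ref{compare}) and (\ref{SvsF}),
\[
\liminf_{n\to\infty}\frac{\sigma(n)}{n^2}\ge\frac{\theta^2}{16C_1N}.
\]
This proves part (c), and completes the proof of Theorem \ref{main}. \qed

\section{Proofs of the other results}\label{proofothers}

\subsection{Proof of Corollary \ref{tori}}

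By Theorem \ref{main}, it suffices to show that $\eps_c\ge\eps_*$ for every $L$, and that $\eps_c\to\eps_*$ as $L\to\infty$. The matrices $P$ and $Q$ are convolutions. So they commute, and they are diagonalized by the characters $(x_1,x_2)\mapsto e^{i(sx_1+tx_2)}$. With periodic boundary conditions, $s$ and $t$ are multiples of $2\pi/L$. With helical boundary conditions, $(x_1,x_2)$ is identified with $x_1+Lx_2\in\Z/L^2\Z$, so $s$ is a multiple of $2\pi/L^2$ and $t=Ls$. In both cases the allowed frequencies become dense in $(\R/2\pi\Z)^2$, and restricting to $H$ removes at most two of them.

In the three models, the eigenvalues of $Q$ are respectively
\[
\frac{\cos s+\cos t}{2},\qquad
\frac{|1+e^{is}+e^{-it}|^2-3}{6},\qquad
\frac{(1+2\cos s)(1+2\cos t)-1}{8}.
\]
Their minima over all $(s,t)$ are $-1$, $-1/2$ and $-1/2$. They are attained at $(\pi,\pi)$, $(2\pi/3,2\pi/3)$ and $(0,\pi)$. So $q$ is at least the corresponding minimum, and converges to it. \qed

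\medskip

The same formulas give the threshold for finite $L$. With periodic boundary conditions, in model (i),
\[
\eps_c=\frac1{1+\cos(\pi/L)}\quad\text{for odd }L,\qquad
\eps_c=\frac1{1+\cos^2(\pi/L)}\quad\text{for even }L .
\]
We have exactly $\eps_c=2/3$ in model (ii) when $3$ divides $L$, and in model (iii) when $L$ is even.

\subsection{Proof of Theorem \ref{trapping}}

If $\eps\le\eps_c$, then $W_n$ is bounded from below by (\ref{Wlower}). So part (a) follows from (\ref{summed}). The first claim of part (b) is (\ref{slopes}).

Let $\eps>\eps_c$ and $a=c_0/(6+2b)$, and write $t=t_n$. By Theorem \ref{main}(b), almost surely $t^2\ge n$ for all large $n$. By (\ref{compare}) and Lemma \ref{excess}, almost surely for all large $n$,
\begin{equation}\label{window}
1\le t\le a\Vert f_n\Vert,\qquad\sum_{k=n}^{n+2t-1}e_k\le2bt .
\end{equation}
Fix such an $n$. We will show that if either of the remaining claims fails, then
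\begin{equation}\label{tooflat}
D(f_n,x)\le(5+2b)t\qquad\text{for all }x\in V .
\end{equation}
This is impossible by Lemma \ref{norm}, (\ref{window}) and the choice of $a$.

Suppose that every oriented edge $(x,y)$ equals $(X_k,X_{k+1})$ for some $k\in[n,n+t)$. By (\ref{lipschitz}),
\[
f_n(y)-\min_{z\sim x}f_n(z)\le e_k+2t\le(2+2b)t ,
\]
which gives (\ref{tooflat}).

Suppose now that $G$ is bipartite and that every vertex is visited in both time intervals. Since $X_k$ is a neighbor of $X_{k+1}$, we have $f_{k+1}(X_{k+2})\le f_{k+1}(X_k)+e_{k+1}$. Hence
\begin{equation}\label{twosteps}
f_{k+2}(X_{k+2})\le f_k(X_k)+2+e_{k+1}.
\end{equation}
Let $y,z$ be in the same class. Choose $i$ in the first interval and $j$ in the second with $X_i=z$ and $X_j=y$. Then $j-i$ is even and at most $2t$. Iterating (\ref{twosteps}) gives $f_j(y)\le f_i(z)+(2+2b)t$. By (\ref{lipschitz}), $f_n(y)-f_n(z)\le(5+2b)t$. Each neighborhood lies in one class, so (\ref{tooflat}) follows again. \qed

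\subsection{Proof of Theorem \ref{greedy}}

In both parts $\eps\notin\mathcal E$; for part (a) this is Lemma \ref{finite}. Choose $R_2\ge R_1$ such that $2\lceil r\rceil\le c_1r^2$ for all $r\ge R_2$. If the path is greedy after time $n_0$, then $e_n=0$ for $n\ge n_0$. So for $n\ge n_0$, Lemmas \ref{identity} and \ref{fluid} give
\begin{equation}\label{greedydrift}
W_{n+1}\le W_n+2,\qquad\text{and}\qquad
W_{n+\lceil r\rceil}\le W_n-c_1r^2\quad\text{if }r=\Vert f_n\Vert\ge R_2 .
\end{equation}
Define times $n_i$ recursively. With $r_i=\Vert f_{n_i}\Vert$, let $n_{i+1}=n_i+1$ if $r_i<R_2$, and $n_{i+1}=n_i+\lceil r_i\rceil$ otherwise.

(a) By (\ref{greedydrift}) and (\ref{Wupper}),
\[
W_{n_{i+1}}\le\max\{W_{n_i},\ w(R_2)+2\}.
\]
So the sequence $W_{n_i}$ is bounded from above. By (\ref{Wlower}) the $r_i$ are bounded, and hence so are the gaps $n_{i+1}-n_i$. The claim follows from (\ref{lipschitz}) and (\ref{compare}).

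(b) Let the initial path repeat the closed path of Lemma \ref{paths}(b). By (\ref{loop}), we can stop it at a time $n_0$ with $W_{n_0}<-w(R_2)$. Consider any greedy continuation. By induction, (\ref{Wupper}) and (\ref{greedydrift}) give $W_{n_i}<-w(R_2)$ and $r_i>R_2$ for all $i$. Hence Lemma \ref{iteration} applies with $A_i=-W_{n_i}$. For $n_i\le n\le n_{i+1}$,
\[
w(\Vert f_n\Vert)\ge-W_n\ge A_i-2n .
\]
Thus $\liminf_n\Vert f_n\Vert/n>0$, and (\ref{compare}) finishes the proof. \qed

\section{Further problems}\label{problems}

The proof of Lemma \ref{transient} uses that every finite path has positive probability. This fails for $\beta=\infty$, where the simulations in \cite{G} show the same transition.

\begin{problem}\label{flat}
In the models of Corollary \ref{tori}, let $\eps>\eps_*$ and let $L$ be large. Suppose the walk is greedy from time $0$, with ties broken uniformly at random. Does $\sigma(n)\to\infty$ almost surely?
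\end{problem}

We also do not know whether the exceptional set is needed.

\begin{problem}
Does Theorem \ref{main}(c) hold for every $\eps>\eps_c$?
\end{problem}

Our bound on the local slope in Theorem \ref{trapping}(a) is uniform in the size of the graph, but our bound on the height variance is not. The following orders of magnitude are predicted in \cite{FG,G}.

\begin{problem}
On the $L\times L$ torus with $\eps<\eps_*$, is the limiting average of $\sigma(n)$ of order $\log L$? For $\eps>\eps_*$, does the mean height at which trapping begins diverge like a power of $(\eps-\eps_*)^{-1}$ as $\eps$ decreases to $\eps_*$?
\end{problem}

Finally, our results concern finite graphs only. It is predicted in \cite{G} that self-trapping also occurs on the infinite planar lattices, after an extremely long time.

\begin{problem}
On $\Z^2$ with $Q=P$ and $\eps>1/2$, does $S_n/n\to\infty$ almost surely?
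\end{problem}

\end{document}
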